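\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[Parabolic scattering in the planar $N$-centre problem]
{Parabolic scattering in the planar $N$-centre problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boscaggin, Dambrosio and Papini showed that the planar $N$-centre problem
$$
\ddot x=-\sum_{i=1}^N\frac{m_i(x-c_i)}{|x-c_i|^{\alpha+2}},
\qquad m_i>0,\quad 1\le\alpha<2,
$$
has a simple, collision-free trajectory of zero energy which joins any two
distinct directions at infinity and splits the centres into any two prescribed
groups. We give a short proof, obtaining this trajectory as the projection of a
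distance-minimizing line on the Riemann surface of the $N$ functions
$\sqrt{x-c_i}$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A particle moving in a plane under the attraction of $N$ masses $m_i>0$, held
fixed at the points of $\Sigma=\{c_1,\dots,c_N\}$, obeys the equation
\begin{equation}\label{eqmain}
\ddot x=-\sum_{i=1}^N\frac{m_i(x-c_i)}{|x-c_i|^{\alpha+2}},
\qquad x\in\R^2\setminus\Sigma .
\end{equation}
We allow any exponent $\alpha\in[1,2)$, Newton's law being the case $\alpha=1$.
With three or more centres the dynamics is known to be very rich
\cite{BarCan24,Bol84,BolKoz17,KleKna92,SoaTer12}. Here we are concerned with
\emph{parabolic} solutions, those for which
$$
\frac12|\dot x|^2=\sum_{i=1}^N\frac{m_i}{\alpha|x-c_i|^\alpha},
$$
and our purpose is to give a short proof of the following scattering theorem.

\begin{theorem}[Boscaggin, Dambrosio and Papini \cite{BosDamPap18}]\label{thmain}
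Suppose that $N\ge2$, that $\xi^-,\xi^+\in\mathbb S^1$ are distinct, and that
$\mathcal P$ is a non-empty proper subset of $\Sigma$. Then \eqref{eqmain} has an
injective parabolic solution $x:\R\to\R^2\setminus\Sigma$ such that
$$
|x(t)|\to\infty\quad\text{and}\quad\frac{x(t)}{|x(t)|}\to\xi^\pm
\qquad\text{as }t\to\pm\infty,
$$
and such that one of the two components of $\R^2\setminus x(\R)$ contains
$\mathcal P$ and the other contains $\Sigma\setminus\mathcal P$.
\end{theorem}

The proof in \cite{BosDamPap18}, the only earlier one we know, starts from a
theorem of Soave and Terracini \cite{SoaTer12,SoaTer13}. This provides
collision-free simple arcs from $R\xi^-$ to $R\xi^+$, found by minimizing the
Maupertuis functional with the parity of each winding number prescribed. Letting
$R\to\infty$, as in \cite{BosDamTer17}, gives a generalized solution, whose
directions are identified through the virial identity and estimates of the
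angular momentum. Collisions must then be excluded a second time, by a blow-up if
$\alpha>1$ and by a limit of regularized equations if $\alpha=1$, and so must
self-intersections.

We work instead on the surface $S$ where all the functions $\sqrt{x-c_i}$ are
single-valued. A splitting of the centres then amounts to a choice of two ends of
$S$, and shortest paths from one end to the other, \emph{subject to no
constraint}, converge to a line which still minimizes distance. Collisions and
self-intersections need to be discussed only for this line. Since every deck
transformation of $S$ is an involution, either of them would force the trajectory
to retrace itself, against $\xi^-\ne\xi^+$. The asymptotic directions also come
from minimality, through the Cauchy--Schwarz inequality. Apart from basic facts on
Riemannian geodesics, we use only the theorems of Ascoli--Arzel\`a, Hopf--Rinow
and Jordan.

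Several of the ingredients are due to others. The global Levi-Civita
regularization by a branched double covering was used by Bolotin \cite{Bol84} and,
for scattering at positive energy, by Klein and Knauf \cite{KleKna92}. The work
closest to ours in method is that of Bolotin and Kozlov \cite{BolKoz17} on periodic
and chaotic motions. They treat the Jacobi metric as a length space on branched
coverings, show that minimizers avoid cone points of angle less than $2\pi$ (see
also \cite{Mon18}), and use the reflection symmetry of a geodesic through a
Newtonian branch point. Counting winding numbers modulo $2$, which allows a loop to
be run backwards, is an idea of \cite{SoaTer12}; the surface $S$ is its geometric
counterpart, and is an affine generalized Fermat curve (see \cite{Hid22}). The
construction of a line joining two ends is classical (see \cite{CheGro71}), and
our estimate \eqref{dist} is a metric form of the action bounds in
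\cite{BosDamPap18,BosDamTer17}. What we add is the observation that on $S$ all the
conclusions of Theorem \ref{thmain} follow from unconstrained minimality. No result
of these papers is assumed below.

\subsection{Plan of the paper}
Section \ref{sec2} describes $S$ and its shortest paths, and Section \ref{sec3}
contains the proof of Theorem \ref{thmain}. Like the proof in \cite{BosDamPap18},
it applies to the solutions of
\begin{equation}\label{eqgen}
\ddot x=\nabla U(x),\qquad \tfrac12|\dot x|^2=U(x),
\end{equation}
for any positive $U\in\mathcal C^\infty(\R^2\setminus\Sigma)$ with the following
two properties. Near each centre,
\begin{equation}\label{sing}
U(x)=\frac{m_i}{\alpha|x-c_i|^\alpha}+U_i(x),
\end{equation}
with $U_i$ smooth in a neighbourhood of $c_i$; and, for some $m>0$ and
$\beta>1+\alpha/2$,
\begin{equation}\label{inf}
U(x)=\frac{m}{\alpha|x|^\alpha}+O(|x|^{-\beta})\qquad\text{as }|x|\to\infty .
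\end{equation}
For \eqref{eqmain} one takes $m=\sum_i m_i$ and $\beta=\alpha+1$. The further
condition imposed in \cite{BosDamPap18} on the gradient of the remainder in
\eqref{inf} will not be needed.

\section{The Bolza problem on a branched covering}\label{sec2}

Identify $\R^2$ with $\C$ and set
$$
S=\{(z,w_1,\dots,w_N)\in\C^{N+1}:\ w_i^2=z-c_i\ \text{ for }i=1,\dots,N\}.
$$
The projection $z:S\to\C$ is proper. Its fibres are the orbits of the group
$G=\{\pm1\}^N$, acting by changes of sign of the $w_i$. We write $g_i$ for the
element which changes the sign of $w_i$ alone, and $B=z^{-1}(\Sigma)$ for the
finite set of branch points.

On $S\setminus B$, the function $z$ is a local coordinate and $G$ acts freely. At a
point above $c_i$, only $w_i$ vanishes among $w_1,\dots,w_N$. Hence $w=w_i$ is a
local coordinate there, with $z=c_i+w^2$, and the only non-trivial element of $G$
fixing the point is $g_i$, which reads $w\mapsto-w$. Thus $S$ is a smooth surface.
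It is connected, because a loop which winds once around $c_i$, and around no other
centre, lifts to a path from a point $p$ to $g_ip$.

We give $S$ the $G$-invariant Jacobi metric
$$
ds^2=2U(z)\,|dz|^2 .
$$
By \eqref{sing}, near a point above $c_i$ this is
\begin{equation}\label{local}
ds^2=8\Big(\frac{m_i}{\alpha}+|w|^{2\alpha}U_i(c_i+w^2)\Big)\,
|w|^{2-2\alpha}\,|dw|^2 .
\end{equation}
So $ds^2$ is a smooth Riemannian metric on
$$
S_0=\begin{cases}S&\text{if }\alpha=1,\\ S\setminus B&\text{if }\alpha>1.\end{cases}
$$
For $p,q\in S$, let $d(p,q)$ be the infimum of $\int ds$ over the piecewise smooth
paths from $p$ to $q$ which meet $B$ at most finitely many times. Since
$1\le\alpha<2$, the factor $|w|^{1-\alpha}$ is bounded away from zero near $w=0$ and
is integrable along radii. Therefore $d$ is a finite, $G$-invariant length distance
inducing the topology of $S$, and near each point of $S_0$ it is the Riemannian
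distance. By a \emph{minimizer} we mean a map $\gamma$ from an interval to $S$ such
that
$$
d(\gamma(s_1),\gamma(s_2))=|s_1-s_2|\qquad\text{for all }s_1,s_2 .
$$

To describe the metric at infinity, fix $K>\max_i|c_i|$, let $D$ be the compact set
$\{|z|\le K\}\subset S$, and put
$$
\lambda=1-\frac\alpha2,\qquad
\rho=\frac1\lambda\sqrt{\frac{2m}{\alpha}}\;|z|^\lambda,\qquad
\theta=\arg z,\qquad
\kappa=\frac{\beta-\alpha}{\lambda}>1 .
$$
Then \eqref{inf} becomes
\begin{equation}\label{cone}
ds^2=\big(1+O(\rho^{-\kappa})\big)\big(d\rho^2+\lambda^2\rho^2\,d\theta^2\big)
\qquad\text{on }S\setminus D .
\end{equation}
Hence, outside $D$ and for some constant $C_0$, we have
$ds\ge(1-C_0\rho^{-\kappa})|d\rho|$ along every path, and
$ds\le(1+C_0\rho^{-\kappa})|d\rho|$ along the paths with constant $\theta$. As
$\rho^{-\kappa}$ is integrable at infinity and $D$ has finite diameter, there is
$M>0$ such that
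\begin{equation}\label{dist}
|d(p,q)-\rho(q)|\le M\qquad\text{for all }p\in D,\ q\in S .
\end{equation}
In particular, closed bounded subsets of $(S,d)$ are compact.

\begin{theorem}\label{thfix}
Any two points of $S$ are joined by a minimizer. In the interior of its interval of
definition, every minimizer lies in $S_0$ and is a smooth geodesic of unit speed.
\end{theorem}

\begin{proof}
The first assertion is the Hopf--Rinow theorem: in a complete, locally compact
length space any two points are joined by a shortest path
\cite[Proposition I.3.7]{BriHae99}. Minimizers of a Riemannian distance are smooth
geodesics, so it remains to show that, if $\alpha>1$, a minimizer cannot pass
through a point $p\in B$ at an interior instant.

Suppose it does, and let $\nu=2-\alpha\in(0,1)$. By \eqref{local} there is $k>0$
such that
$$
ds=(k+o(1))\,|d(w^\nu)|\qquad\text{as }w\to0 .
$$
For small $\delta>0$, the minimizer meets the circle $|w|=\delta$ at a point $p^-$
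before $p$ and at a point $p^+$ after $p$. Thus
$$
d(p^-,p^+)=d(p^-,p)+d(p,p^+)\ge(2k+o(1))\,\delta^\nu .
$$
On the other hand, the radii through $p^\pm$ bound a sector of the disc
$|w|\le\delta$ of angle at most $\pi$. A branch of $w^\nu$ maps it onto a sector of
radius $\delta^\nu$ and angle at most $\nu\pi<\pi$. Pulling back the chord of this
sector, we get
$$
d(p^-,p^+)\le\big(2k\sin(\nu\pi/2)+o(1)\big)\,\delta^\nu .
$$
The two inequalities are incompatible as $\delta\to0$.
\end{proof}

\section{Entire parabolic solutions}\label{sec3}

Let $\xi^\pm$ and $\mathcal P$ be as in Theorem \ref{thmain}. Put $\eps_i=-1$ if
$c_i\in\mathcal P$ and $\eps_i=1$ otherwise, and choose $\eta^\pm\in\C$ with
$(\eta^\pm)^2=\xi^\pm$. For $R>K$, define two points of $S$ by
\begin{equation}\label{endpoints}
\begin{aligned}
q_R^-&:\quad z=R\xi^-,\quad w_i=\eta^-\sqrt{R-c_i/\xi^-},\\
q_R^+&:\quad z=R\xi^+,\quad w_i=\eps_i\,\eta^+\sqrt{R-c_i/\xi^+}.
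\end{aligned}
\end{equation}
The radicands have positive real part, and we take the roots with argument in
$(-\pi/4,\pi/4)$. Let $\gamma_R$ be a minimizer from $q_R^-$ to $q_R^+$. The
required trajectory will be the projection of a limit of the $\gamma_R$.

\subsection{A preliminary estimate}

A minimizer issuing from $D$ turns very little once it is far away.

\begin{lemma}\label{lemangle}
There are $s_0,C>0$ such that every minimizer $\gamma:[0,T]\to S$ with
$\gamma(0)\in D$ satisfies
$$
\gamma(s)\notin D\quad\text{and}\quad
\int_s^T|\theta'(\tau)|\,d\tau\le\frac{C}{\sqrt s}
\qquad\text{whenever }s_0\le s\le T,
$$
where $\theta(\tau)$ is a continuous argument of $z(\gamma(\tau))$.
\end{lemma}

\begin{proof}
Write $\rho(s)=\rho(\gamma(s))$. By \eqref{dist}, $|\rho(s)-s|\le M$. If we fix
$s_0>2M+2\max_D\rho$, then $\rho(s)\ge s/2$ and $\gamma(s)\notin D$ for $s\ge s_0$.
For such $s$, since $\gamma$ has unit speed, \eqref{cone} gives
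$$
(\rho')^2+\lambda^2\rho^2(\theta')^2\le1+C_1s^{-\kappa},
$$
with $C_1$ independent of $\gamma$. Using $(\rho')^2\ge2\rho'-1$, we obtain
$$
\frac{\lambda^2}{4}\int_{s_0}^T\tau^2(\theta')^2\,d\tau
\le\int_{s_0}^T\big(2(1-\rho')+C_1\tau^{-\kappa}\big)\,d\tau
\le4M+\frac{C_1s_0^{1-\kappa}}{\kappa-1}.
$$
Since $\int_s^\infty\tau^{-2}d\tau=1/s$, the Cauchy--Schwarz inequality completes
the proof.
\end{proof}

\subsection{Passing to the limit: asymptotic directions}

Outside $D$, the number $(w_i/w_j)^2=(z-c_i)/(z-c_j)$ never belongs to
$(-\infty,0]$, because $z$ is not on the segment $[c_i,c_j]$. So the functions
$$
\sigma_{ij}=\operatorname{sign}\operatorname{Re}(w_i/w_j)\in\{\pm1\}
$$
are locally constant on $S\setminus D$. By \eqref{endpoints},
$$
\sigma_{ij}(q_R^-)=1,\qquad\sigma_{ij}(q_R^+)=\eps_i\eps_j .
$$
As $\emptyset\ne\mathcal P\ne\Sigma$, some product $\eps_i\eps_j$ equals $-1$, and
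therefore $\gamma_R$ meets $D$. We translate the parameter so that
$\gamma_R:[T_R^-,T_R^+]\to S$ has $\gamma_R(0)\in D$. By \eqref{dist},
$T_R^\pm\to\pm\infty$ as $R\to\infty$.

The maps $\gamma_R$ are $1$-Lipschitz. By the Ascoli--Arzel\`a theorem they converge
locally uniformly, along a sequence $R\to\infty$, to a map $\gamma:\R\to S$ with
$\gamma(0)\in D$. It is a minimizer, by the continuity of $d$. Let
$$
y=z\circ\gamma:\R\to\C .
$$
Then $|y(s)|\to\infty$ as $s\to\pm\infty$, again by \eqref{dist}.

Apply Lemma \ref{lemangle} to the two halves of $\gamma_R$, each run from
$\gamma_R(0)$. For $s_0\le\pm s\le|T_R^\pm|$, the arc between $\gamma_R(s)$ and
$q_R^\pm$ avoids $D$. Along it each $\sigma_{ij}$ is constant, and $\theta$ varies
by at most $C|s|^{-1/2}$. The lemma also gives $\gamma(s)\notin D$ for
$|s|\ge s_0$. Letting $R\to\infty$ with $s$ fixed, we conclude that
\begin{equation}\label{direction}
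\Big|\frac{y(s)}{|y(s)|}-\xi^\pm\Big|\le\frac{C}{\sqrt{|s|}}
\qquad\text{for }\pm s\ge s_0,
\end{equation}
and that
\begin{equation}\label{signs}
\sigma_{ij}(\gamma(s))=
\begin{cases}1&\text{for }s\le-s_0,\\ \eps_i\eps_j&\text{for }s\ge s_0.\end{cases}
\end{equation}

\subsection{Avoiding collisions and self-intersections}\label{seccoll}

By Theorem \ref{thfix}, $\gamma$ is a smooth geodesic of $S_0$. Suppose that $y$
meets $\Sigma$ or is not injective. In both cases there are $a\le b$ and
$g\in G\setminus\{1\}$ with
$$
\gamma(b)=g\gamma(a).
$$
Indeed, if $y(a)=c_i$ we take $b=a$ and $g=g_i$; and if $y(a)=y(b)$ with $a<b$,
then $\gamma(a)$ and $\gamma(b)$ are distinct points of one fibre. Consider
$$
\widetilde\gamma(s)=g\gamma(a+b-s),\qquad s\in\R .
$$
This is again a minimizer and, because $g^2=1$, it coincides with $\gamma$ at $a$
and at $b$. We claim that $\widetilde\gamma'(a)=\gamma'(a)$.

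If $a=b$, this holds because $g=g_i$ reads $w\mapsto-w$ near $\gamma(a)$. If $a<b$,
follow $\gamma$ on $[a-1,a]$ and then $\widetilde\gamma$ on $[a,b]$. The resulting
path is $1$-Lipschitz, and its endpoints $\gamma(a-1)$ and $\gamma(b)$ are at
distance $b-a+1$. It is therefore a minimizer, and by Theorem \ref{thfix} it has no
corner at $a$. This proves the claim.

A geodesic of $S_0$ is determined by its initial data, so
\begin{equation}\label{reflect}
\gamma(s)=g\gamma(a+b-s)\qquad\text{for all }s\in\R .
\end{equation}
Then $y(s)=y(a+b-s)$, and \eqref{direction} gives $\xi^+=\xi^-$, a contradiction.
Hence $y$ is injective and avoids $\Sigma$.

\subsection{Conclusion}

We now know that $\Gamma=y(\R)\cup\{\infty\}$ is a Jordan curve in the Riemann
sphere, disjoint from $\Sigma$. For $i\ne j$, the M\"obius map
$h(z)=(z-c_i)/(z-c_j)$ sends $c_i$, $c_j$, $\infty$ to $0$, $\infty$, $1$. So
$\Gamma$ separates $c_i$ from $c_j$ exactly when $0$ is inside the plane Jordan
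curve $h(\Gamma)$. The winding number of a Jordan curve is $\pm1$ inside and $0$
outside, so this happens exactly when $h\circ y$ winds an odd number of times
around $0$. Now $(w_i/w_j)\circ\gamma$ is a continuous square root of $h\circ y$,
and by \eqref{signs} it runs from $1$ to $\eps_i\eps_j$. Thus $\Gamma$ separates
$c_i$ from $c_j$ if and only if $\eps_i\ne\eps_j$, which is the required splitting
of the centres.

It remains to restore the physical time, by the Maupertuis principle. Being a
unit-speed geodesic of $2U|dz|^2$, the curve $y$ satisfies
$$
2U(y)|y'|^2=1,\qquad
\big(2U(y)\,y'\big)'=|y'|^2\,\nabla U(y)=\frac{\nabla U(y)}{2U(y)} .
$$
The function $U\circ y$ is positive, continuous and tends to $0$ at $\pm\infty$, so
it is bounded. Consequently
$$
t(s)=\int_0^s\frac{d\tau}{2U(y(\tau))}
$$
is an increasing diffeomorphism of $\R$. Define $x:\R\to\R^2\setminus\Sigma$ by
$x(t(s))=y(s)$. Then $\dot x=2U(y)y'$, and the two identities above become
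\eqref{eqgen}. Theorem \ref{thmain} is proved. \qed

\begin{remark}
The hypothesis $\xi^-\ne\xi^+$ served only to contradict \eqref{reflect}. If
\eqref{reflect} holds, then $g$ fixes the point $\gamma(\frac{a+b}2)\in S_0$, so
that $\alpha=1$ and $g=g_l$ for some $l$. By \eqref{signs}, $\eps_i\eps_j=-1$
precisely when exactly one of $i,j$ equals $l$; that is, $\mathcal P$ or its
complement is $\{c_l\}$. Theorem \ref{thmain} therefore remains true for
$\xi^-=\xi^+$, provided that $\alpha>1$ or that $\mathcal P$ and
$\Sigma\setminus\mathcal P$ both contain at least two centres.
\end{remark}

\begin{remark}
The sets $\mathcal P$ and $\Sigma\setminus\mathcal P$ define the same splitting
but, for fixed $\eta^\pm$, lead to different solutions. Indeed,
$w_1^2=z(1-c_1/z)$ outside $D$. By Lemma \ref{lemangle} and \eqref{dist}, the
increment of $\arg w_1$ between $\gamma_R(s)$ and $q_R^\pm$ thus tends to $0$ as
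$s\to\pm\infty$, uniformly in $R$. It follows that $w_1/|w_1|$ runs from $\eta^-$
to $\eps_1\eta^+$ along $\gamma$. Passing to the complement changes the sign of
$\eps_1$, and so changes the total increment of $\arg(x-c_1)$ by $2\pi$ modulo
$4\pi$. For given $\xi^-\ne\xi^+$ we obtain in this way $2^N-2$ geometrically
distinct solutions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BarCan24}
S. Baranzini and G. M. Canneori,
\emph{Chaotic phenomena for generalised $N$-centre problems},
Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2307.09098.

\bibitem{Bol84}
S. V. Bolotin,
\emph{Nonintegrability of the problem of $n$ centers for $n>2$},
Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1984), no. 3, 65--68.

\bibitem{BolKoz17}
S. V. Bolotin and V. V. Kozlov,
\emph{Topological approach to the generalized $n$-centre problem},
Russian Math. Surveys \textbf{72} (2017), 451--478; arXiv:1705.04671.

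\bibitem{BosDamPap18}
A. Boscaggin, W. Dambrosio and D. Papini,
\emph{Parabolic solutions for the planar $N$-centre problem: multiplicity and
scattering}, Ann. Mat. Pura Appl. \textbf{197} (2018), 869--882; arXiv:1704.01307.

\bibitem{BosDamTer17}
A. Boscaggin, W. Dambrosio and S. Terracini,
\emph{Scattering parabolic solutions for the spatial $N$-centre problem},
Arch. Ration. Mech. Anal. \textbf{223} (2017), 1269--1306; arXiv:1602.02897.

\bibitem{BriHae99}
M. R. Bridson and A. Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{CheGro71}
J. Cheeger and D. Gromoll,
\emph{The splitting theorem for manifolds of nonnegative Ricci curvature},
J. Differential Geometry \textbf{6} (1971), 119--128.

\bibitem{Hid22}
R. A. Hidalgo,
\emph{Smooth quotients of generalized Fermat curves}, arXiv:2202.12663.

\bibitem{KleKna92}
M. Klein and A. Knauf,
\emph{Classical planar scattering by Coulombic potentials}, Springer, Berlin, 1992.

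\bibitem{Mon18}
R. Montgomery,
\emph{Metric cones, $N$-body collisions, and Marchal's lemma}, arXiv:1804.03059.

\bibitem{SoaTer12}
N. Soave and S. Terracini,
\emph{Symbolic dynamics for the $N$-centre problem at negative energies},
Discrete Contin. Dyn. Syst. \textbf{32} (2012), 3245--3301; arXiv:1201.0280.

\bibitem{SoaTer13}
N. Soave and S. Terracini,
\emph{Avoiding collisions under topological constraints in variational problems
coming from celestial mechanics},
J. Fixed Point Theory Appl. \textbf{14} (2013), 457--501; arXiv:1404.2490.

\end{thebibliography}

\end{document}
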